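\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Fld}{\mathbb F}
\newcommand{\HH}{\mathsf H}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\pf}{\medskip\noindent{\bf Proof}\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\Large Pure state preserving projections and the Kadison--Singer
property in simple $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a simple separable unital $C^*$-algebra contains a commutative
subalgebra with the Kadison--Singer extension property. Such a subalgebra is
maximal abelian, and is the range of a projection whose adjoint preserves
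extreme points of the dual ball. We show that a generic self-adjoint element
generates such a subalgebra if and only if the algebra satisfies a weak form
of real rank zero, in which kernels need not be removable but can be made
arbitrarily small in the sense of Cuntz. In the opposite direction we construct
a simple separable nuclear $C^*$-algebra in which no commutative subalgebra
has the extension property. Finally we verify the weak form of real rank zero
for all pure algebras. The extension property is therefore generic in every
simple separable unital $\mathcal Z$-stable $C^*$-algebra, with no assumption
of nuclearity or of the universal coefficient theorem.
\end{abstract}

\section{Introduction}

Labuschagne and Mascioni [LM] determined the form of the linear maps between
$C^*$-algebras whose adjoints preserve pure states, or extreme points of the
dual ball, and proposed them as non-commutative composition operators. A
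structure theorem of this kind leaves open which algebras carry interesting
maps of the type it describes. We take up this question for the oldest class of
examples, which goes back to Kadison and Singer [KS].

A unital commutative $C^*$-subalgebra $\D=C(X)$ of $\A$ has the {\em extension
property} if each point $x\in X$ extends to exactly one state $\omega_x$ of
$\A$. The state $\omega_x$ is then pure and depends continuously on $x$. Hence
$E(a)(x)=\omega_x(a)$ defines a projection of $\A$ onto $\D$ whose adjoint
preserves pure states, and so also extreme points of the dual ball [LM;
Corollary 20]. By the Stone--Weierstrass theorem $\D$ is maximal abelian.

Criteria for a given subalgebra to have the extension property were found by
Anderson [An] and by Archbold, Bunce and Gregson [ABG], and the case of the
diagonal of $B(\ell^2)$ was settled in [MSS]. Less is known about whether a
given algebra has any such subalgebra. A factor of type II$_1$ with separable
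predual has none [AS]. For separable algebras of real rank zero one is easily
obtained by successively refining partitions of unity into projections. Beyond
this case, the most general existence theorem known to us comes from the
$C^*$-diagonals of Kumjian [Ku]. By work of Li [Li] and of Evington and Sibbel
[ES], every simple separable nuclear $\mathcal Z$-stable algebra which satisfies
the universal coefficient theorem (UCT) has a diagonal. That result rests on the
classification theorem, and the UCT cannot be removed from it [BL].

We show that, for the extension property itself, neither nuclearity nor the UCT
plays any role. In a simple separable unital algebra which is pure in the sense
of Winter [Wi], a {\em generic} self-adjoint element $h$ generates a subalgebra
with the extension property (Theorem 12). Thus each point of the spectrum of $h$
carries exactly one eigenstate. We deduce this from an exact characterisation of
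the simple algebras in which the extension property is generic (Theorem 6). Some
hypothesis is needed even for existence: there is a simple separable unital
nuclear algebra in which {\em every} commutative subalgebra fails to have the
extension property (Theorem 11). We know of no earlier example which is both
simple and separable. Normalisers occur in neither result. The subalgebras of
Theorem 12 are not claimed to be diagonals, and those of Theorem 11 are not
assumed to be regular.

The notation is as follows. All $C^*$-algebras are unital, and $\A_{sa}$ and
$\A_+$ are the self-adjoint and positive parts of $\A$. A property holds for
{\em generic} $h$ if it holds on a dense $G_\delta$ subset of $\A_{sa}$. In
\S2 the algebra $\A$ acts on a Hilbert space $H$ in its universal
representation, so that every state is a vector state, and $H_h(U)$ is the
spectral subspace of $h\in\A_{sa}$ for a Borel set $U\subset\R$. For
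$a,b\in\A_+$ we write $a\precsim b$ if $a$ is a limit of elements $x^*bx$. We
use three standard facts [R\o1; \S2]:
\begin{itemize}
\item[(C1)] if $0\le a\le b$, then $a\precsim b$;
\item[(C2)] if $\|a-b\|<\epsilon$, then $(a-\epsilon)_+\precsim b$;
\item[(C3)] if $a\precsim b$ and $\epsilon>0$, there is $x\in\A$ with
$x^*x=(a-\epsilon)_+$ and $xx^*\in\overline{b\A b}$.
\end{itemize}

\section{A characterisation of the algebras in which the extension property is
generic}

For $h\in\A_{sa}$ and $\lambda\in\R$ let $F(h,\lambda)$ be the set of states
$\omega$ with $\omega((h-\lambda)^2)=0$. These are the states given by the unit
vectors of $\ker(h-\lambda)$. The set is empty when $\lambda$ is outside the
spectrum of $h$. Otherwise it consists of the state extensions of the character
of $C^*(1,h)$ at $\lambda$. Our aim is to show that it has at most one element.
For $a\in\A_{sa}$ put
\[
M_a(h,\lambda)=\sup\{\omega(a):\omega\in F(h,\lambda)\},\qquad
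m_a(h,\lambda)=\inf\{\omega(a):\omega\in F(h,\lambda)\},
\]
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$. For a compact interval
$J$ put
\[
\Delta_{a,J}(h)=\max\Big\{0,\ \sup_{\lambda\in J}
\big(M_a(h,\lambda)-m_a(h,\lambda)\big)\Big\}.
\]

\stmt{Lemma 1} Let $a,h\in\A_{sa}$.
\begin{itemize}
\item[(a)] Suppose that $h_n\to h$, $\lambda_n\to\lambda$, and that $\xi_n$ are
unit vectors with $(h_n-\lambda_n)\xi_n\to0$. Then every weak$^*$ cluster point
of the corresponding vector states lies in $F(h,\lambda)$.
\item[(b)] The functions $M_a$ and $\Delta_{a,J}$ are upper semicontinuous, and
$m_a$ is lower semicontinuous.
\item[(c)] If $M_a(h,\lambda)<\beta$, then $\lambda$ has a neighbourhood $U$
such that $\ip{a\xi}{\xi}\le\beta\|\xi\|^2$ for all $\xi\in H_h(U)$. The
corresponding statement holds when $m_a(h,\lambda)>\beta$.
\end{itemize}

\pf Part (a) holds because $\|(h-\lambda)\xi_n\|\to0$. Parts (b) and (c) follow
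from (a) and the compactness of the state space and of $J$. For (c) one applies
(a) to unit vectors $\xi_n\in H_h((\lambda-\frac1n,\lambda+\frac1n))$. \eop

For $e\in\A_+$ consider the open set
\[
T(e)=\{h\in\A_{sa}: h^2+x^*ex\ \text{is invertible for some}\ x\in\A\}.
\]
Real rank zero means that $T(0)$ is dense in $\A_{sa}$. We say that $\A$ has
{\em thin kernels} if $T(e)$ is dense for every non-zero $e\in\A_+$. The name is
explained by the next lemma.

\stmt{Lemma 2} An element $h\in\A_{sa}$ belongs to $T(e)$ if and only if
$g(h)\precsim e$ for some continuous function $g\ge0$ with $g(0)>0$. If $\A$ is
separable and has thin kernels, then generic $h$ satisfies
\begin{equation}\label{thin}
h-c\in T(e)\quad\text{for all rational $c$ and all non-zero $e\in\A_+$.}
\end{equation}

\pf If $g$ is such a function, then $h^2+g(h)$ is invertible and $g(h)$ is a
limit of elements $x^*ex$, so that $h\in T(e)$. Conversely let
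$h^2+x^*ex\ge2\eta>0$. Choose a continuous $f\ge0$ with $f(0)=1$, supported in
$[-\sqrt\eta,\sqrt\eta]$. Then $\eta f(h)^2\le f(h)x^*exf(h)$, and so
$f(h)^2\precsim e$.

Now let $(e_n)$ be dense in the set of positive elements of norm one. By (C2),
each non-zero $e\in\A_+$ satisfies $(e_n-\frac12)_+\precsim e$ for some $n$.
Hence (\ref{thin}) holds on the intersection of the countably many dense open
sets $c+T((e_n-\frac12)_+)$. \eop

Two perturbations are needed. The first produces a single point at which all
eigenstates are large on $a$. The unwanted eigenvectors are removed by coupling
them to a small hereditary subalgebra on which the element is constant. The
mechanism is that of Fano's antiresonance [Fa].

\stmt{Lemma 3} Suppose that $h$ satisfies (\ref{thin}), and let
$M_a(h,\lambda)>\beta$ and $\epsilon>0$. Then there are $h'\in\A_{sa}$ and
$c\in\R$ with
\[
\|h'-h\|<\epsilon,\qquad|c-\lambda|<\epsilon,\qquad m_a(h',c)\ge\beta.
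\]

\pf Choose a rational $c\ne\lambda$ such that $s=\frac13|c-\lambda|$ is less
than $\epsilon/5$. Let $f$ be the continuous function which equals $\lambda$ on
$[\lambda-s,\lambda+s]$, is the identity outside $(\lambda-2s,\lambda+2s)$, and
is affine on the two remaining intervals. Put $h_0=f(h)$. Let $w$ be obtained by
applying to $h$ a non-negative continuous function which is supported in
$[\lambda-s,\lambda+s]$ and equals $1$ at $\lambda$. Then $(h_0-\lambda)w=0$ and
$\ker(h_0-c)=\ker(h-c)$.

Some $\omega\in F(h,\lambda)$ has $\omega(w(a-\beta)w)=\omega(a)-\beta>0$. Hence
$y=(w(a-\beta)w)_+$ is non-zero. The range of $y$ lies in $\overline{wH}$, so
$wyw$ is non-zero too. Put $b_0=wyw/\|wyw\|$ and $K=\overline{b_0H}$. The vectors
$w\zeta$ with $\zeta\in yH$ satisfy $\ip{(a-\beta)w\zeta}{w\zeta}\ge0$, and
therefore
\begin{equation}\label{large}
\ip{a\xi}{\xi}\ge\beta\|\xi\|^2\quad\text{for all }\xi\in K.
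\end{equation}
Put $b=\min(2b_0,1)$, $e=(b_0-\frac12)_+\ne0$ and $h_1=h_0+(c-\lambda)b$. The
subspace $K$ reduces $h_1$. On $K$ we have $h_1-c=(c-\lambda)(b-1)$, and on
$K^\perp$ we have $h_1=h_0$. Consequently
\begin{equation}\label{kernel}
(h_1-c)e=0\qquad\text{and}\qquad\ker(h_1-c)\subset K\oplus\ker(h-c).
\end{equation}

By (\ref{thin}), Lemma 2 and (C1), there is a continuous $g\ge0$, supported in
$(c-s,c+s)$, with $g(c)>0$ and $g(h)\precsim e$. Put $t=(g(h)-\frac12g(c))_+$.
This element vanishes on $K$, commutes with $h_1$, and acts on $\ker(h-c)$ as a
non-zero scalar. By (C3) there is $x\in\A$ with $x^*x=t$ and
$xH\subset\overline{eH}\subset K$. Thus $(h_1-c)x=0$ and $tx=0$, and the latter
gives $x^2=0$. Let
\[
h'=h_1+\gamma(x+x^*),
\]
where $\gamma>0$ is so small that $\|h'-h\|<\epsilon$. This is possible since
$\|h_1-h\|\le4s$.

Suppose that $(h'-c)\xi=0$. Applying $x^*$ gives $\gamma t\xi=0$. Hence $x\xi=0$
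and $(h_1-c)\xi+\gamma x^*\xi=0$. Applying $t$ to the last equation gives
$tx^*\xi=0$. As $x^*\xi\in\overline{tH}$, it follows that $x^*\xi=0$, and so
$(h_1-c)\xi=0$. Since $t\xi=0$, (\ref{kernel}) shows that $\xi\in K$. The lemma
now follows from (\ref{large}). \eop

\stmt{Lemma 4} Let $\A$ be separable with thin kernels, and let $a\in\A_{sa}$.
Then generic $h$ has the following properties.
\begin{itemize}
\item[(G1)] For each compact interval $J$ with rational endpoints,
$\Delta_{a,J}$ is continuous at $h$.
\item[(G2)] If $M_a(h,\lambda)>\beta$, every neighbourhood of $\lambda$ contains
a point $c$ with $m_a(h,c)>\beta$. If $m_a(h,\lambda)<\beta$, every
neighbourhood of $\lambda$ contains a point $c$ with $M_a(h,c)<\beta$.
\end{itemize}

\pf A real semicontinuous function on a complete metric space is continuous at
the points of a dense $G_\delta$ set. This gives (G1). For a rational $\beta'$
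and an open interval $I$ with rational endpoints, the set
\[
O(\beta',I)=\{h: m_a(h,c)>\beta'\ \text{for some}\ c\in I\}
\]
is open, so its boundary is nowhere dense. Generic $h$ thus satisfies
(\ref{thin}) and lies in none of these boundaries. Let $h$ be such an element,
and let $\lambda\in I$ and $\beta<\beta'<M_a(h,\lambda)$. By Lemma 3, applied
with a number between $\beta'$ and $M_a(h,\lambda)$, the element $h$ lies in the
closure of $O(\beta',I)$. It therefore lies in $O(\beta',I)$. This is the first
half of (G2). The second half is the same assertion for $-a$. \eop

The second perturbation deals with the intervals between the points supplied by
(G2). Each such interval is collapsed to a point, and the resulting eigenvalue is
then split by a small multiple of $a$.

\stmt{Lemma 5} If $h$ satisfies (G1) and (G2), then
$M_a(h,\lambda)=m_a(h,\lambda)$ for every $\lambda$ in the spectrum of $h$.

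\pf Suppose that equality fails at $\lambda_0$. Replacing $a$ by an increasing
affine function of $a$, we may assume that $m_a(h,\lambda_0)=0$ and
$M_a(h,\lambda_0)=1$. Put $\eta=10^{-4}$. By Lemma 1(c) there is an open interval
$U$ containing $\lambda_0$ such that
\begin{equation}\label{range}
-\eta\le\ip{a\xi}{\xi}\le1+\eta\quad\text{for all unit vectors }\xi\in H_h(U).
\end{equation}
Fix a compact interval $J\subset U$ with rational endpoints which contains
$\lambda_0$. Then $\Delta_{a,J}(h)\ge1$. We shall contradict (G1) by finding
elements arbitrarily close to $h$ at which $\Delta_{a,J}\le1-\eta$.

{\em The partition.} Call $c\in\R$ {\em low} if $M_a(h,c)<\frac23$, and
{\em high} if $m_a(h,c)>\frac13$. A point may be both. The set $B$ of points
which are neither is closed. By (G2) with $\beta=\frac12$, every neighbourhood of
a point of $B$ contains a low point and a high point. In particular $B$ is
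nowhere dense.

Let $\delta>0$. Choose $\alpha_0<\dots<\alpha_N$ in $U\setminus B$ with
$J\subset[\alpha_0,\alpha_N]$, so that each $I_j=[\alpha_{j-1},\alpha_j]$ has
length less than $\delta$. Call $I_j$ {\em active} if it meets $B$. We may assume
that each active interval has one endpoint low and the other high. Indeed, if
this fails for $I_j$, then both its endpoints are low or both are high, and we
subdivide $I_j$ at an interior point of the opposite kind. By Lemma 1(c) there is
$r>0$ such that the intervals $U_j=(\alpha_j-2r,\alpha_j+2r)$ are disjoint, miss
$B$, and satisfy, for all $\xi\in H_h(U_j)$,
\begin{equation}\label{ramp}
\ip{a\xi}{\xi}\le\tfrac23\|\xi\|^2\ \text{ if $\alpha_j$ is low},\qquad
\ip{a\xi}{\xi}\ge\tfrac13\|\xi\|^2\ \text{ if $\alpha_j$ is high}.
\end{equation}

{\em The perturbation.} Let $\gamma_j$ be the midpoint of $I_j$. Define a
continuous non-decreasing function $f$ as follows. It is the identity outside the
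active intervals. On an active $I_j$ it equals $\gamma_j$ on
$[\alpha_{j-1}+r,\alpha_j-r]$ and is affine on the two remaining pieces. Put
$k=f(h)$, so that $\|k-h\|<\delta$. For active $I_j$ choose a continuous function
$0\le g_j\le1$, supported in the interior of $I_j$ and equal to $1$ on an open
interval $V_j$ containing $\gamma_j$. Put $a_j=a$ if $\alpha_{j-1}$ is low and
$\alpha_j$ is high, and $a_j=1-a$ otherwise. For $\kappa>0$ let
\[
h_\kappa=k+\kappa\sum_{I_j\ \text{active}}g_j(k)\,a_j\,g_j(k).
\]
It suffices to show that $\Delta_{a,J}(h_\kappa)\le1-\eta$ for all small
$\kappa$.

If not, there are $\kappa_n\to0$, $\lambda_n\in J$ and unit vectors
$\xi_n,\zeta_n\in\ker(h_{\kappa_n}-\lambda_n)$ with
$\ip{a\xi_n}{\xi_n}-\ip{a\zeta_n}{\zeta_n}>1-\eta$. We may assume that
$\lambda_n\to\lambda$ and that both sequences of inner products converge. By
Lemma 1(a) their limits are values at $a$ of states in $F(k,\lambda)$. Since
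$\ker(k-\lambda)=H_h(f^{-1}(\lambda))\subset H_h(U)$, we get from (\ref{range})
that
\begin{equation}\label{ends}
\lim\ip{a\xi_n}{\xi_n}\ge1-2\eta,\qquad\lim\ip{a\zeta_n}{\zeta_n}\le2\eta.
\end{equation}
If $f^{-1}(\lambda)$ were a single point, it would therefore belong to
$B\cap[\alpha_0,\alpha_N]$. But this set is covered by the intervals on which $f$
is constant. So $\lambda=\gamma_j$ for some active $I_j$. Passing from $a$ to
$1-a$ interchanges low with high and $\xi_n$ with $\zeta_n$. We may thus assume
that $a_j=a$, that $\alpha_{j-1}$ is low, and that $\alpha_j$ is high.

{\em The eigenvalue equation.} Let $q$ be the projection onto
$H_k(V_j)\subset H_h(U)$. On $qH$ consider the operators
\[
S=qaq,\qquad L_n=\kappa_n^{-1}(\lambda_n-k).
\]
Since $(k-\gamma_j)\xi_n\to0$, we have $\xi_n-q\xi_n\to0$ and
$g_j(k)\xi_n-q\xi_n\to0$. Applying $q$ to the equation
$h_{\kappa_n}\xi_n=\lambda_n\xi_n$ gives $L_nq\xi_n=qa\,g_j(k)\xi_n$. The same
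statements hold for $\zeta_n$. Let $u_n$ and $v_n$ be the normalisations of
$q\xi_n$ and $q\zeta_n$. Then
\[
(L_n-S)u_n\to0,\qquad(L_n-S)v_n\to0,
\]
and (\ref{ends}) holds with $u_n,v_n$ in place of $\xi_n,\zeta_n$. By
(\ref{range}), both $1+\eta-S$ and $S+\eta$ are positive and have norm at most
$1+2\eta$. So $\|(1+\eta-S)u_n\|^2$ and $\|(S+\eta)v_n\|^2$ have upper limit at
most $3\eta(1+2\eta)$. As $\eta+\sqrt{3\eta(1+2\eta)}<\frac1{50}$, for large $n$
we have
\begin{equation}\label{near}
\|(L_n-1)u_n\|<\tfrac1{50},\qquad\|L_nv_n\|<\tfrac1{50}.
\end{equation}

Put $\mu_n=(\lambda_n-\gamma_j)/\kappa_n$, and suppose first that
$\mu_n\le\frac12$. On the part of $qH$ where $k\ge\gamma_j$ we have
$L_n\le\frac12$. By (\ref{near}) the component of $u_n$ there has norm less than
$\frac1{25}$. The other component lies in $H_h(U_{j-1})$. So (\ref{ramp}) gives
\[
\ip{Su_n}{u_n}\le\tfrac23+(1+\eta)(\tfrac2{25}+\tfrac1{625})<\tfrac45.
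\]
Suppose instead that $\mu_n\ge\frac12$. Then $L_n\ge\frac12$ where
$k\le\gamma_j$, and the component of $v_n$ there has norm less than $\frac1{25}$.
The other component lies in $H_h(U_j)$, so that
\[
\ip{Sv_n}{v_n}\ge\tfrac13(1-\tfrac1{625})-(1+\eta)(\tfrac2{25}+\tfrac1{625})
>\tfrac15.
\]
For large $n$ either inequality contradicts (\ref{ends}). \eop

\stmt{Theorem 6} For a simple separable unital $C^*$-algebra $\A$ the following
are equivalent:
\begin{itemize}
\item[(a)] $C^*(1,h)$ has the extension property for generic $h\in\A_{sa}$;
\item[(b)] $C^*(1,h)$ has the extension property for a dense set of
$h\in\A_{sa}$;
\item[(c)] $\A$ has thin kernels.
\end{itemize}
The implication from (c) to (a) does not require simplicity.

\pf Assume (c), and apply Lemmas 4 and 5 to each $a$ in a countable dense subset
of $\A_{sa}$. For generic $h$, any two states in the same $F(h,\lambda)$ then
agree on this subset, and so are equal. This is (a), which clearly implies (b).

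Assume (b), and let $e\in\A_+$ be non-zero. We show that $h\in T(e)$ whenever
$C^*(1,h)$ has the extension property. This is clear if $h$ is invertible.
Otherwise $F(h,0)$ consists of one state $\omega$. Its GNS representation is
faithful, so $\omega(x^*ex)>0$ for some $x\in\A$. Every other state is strictly
positive on $h^2$. Thus no state annihilates $h^2+x^*ex$, which is therefore
invertible. \eop

The projection onto $C^*(1,h)$ can be recovered dynamically: time averages under
the inner flow of $h$ converge in norm to functions of $h$. The passage from
unique extension to averaging is of a familiar kind ([An], [ABG]), and we include
the short argument.

\stmt{Corollary 7} Let $\A$ be separable with thin kernels. For generic $h$ the
algebra $C^*(1,h)$ is maximal abelian, and the norm limit
\[
E(a)=\lim_{T\to\infty}\frac1T\int_0^Te^{ith}ae^{-ith}\,dt
\]
exists for every $a\in\A$. The map $E$ is a projection onto $C^*(1,h)$ whose
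adjoint preserves pure states and extreme points of the dual ball.

\pf Let $C^*(1,h)$ have the extension property, and let $E$ be the projection of
\S1. We must show that the averages of $b=a-E(a)$ tend to zero for
$a\in\A_{sa}$. If they do not, a weak$^*$ cluster point of suitable averaged
states is a state $\omega$ which is invariant under the flow and has
$\omega(b)\ne0$. Now every $F(h,\lambda)$ annihilates $b$. Given $\epsilon>0$,
Lemma 1(c) and a partition of unity provide positive $f_1,\dots,f_n\in C^*(1,h)$
with $\sum f_i^2=1$ and $-\epsilon f_i^2\le f_ibf_i\le\epsilon f_i^2$. Invariance
gives $\omega(f_ix)=\omega(xf_i)$ for all $x\in\A$. Hence
$|\omega(b)|=|\sum\omega(f_ibf_i)|\le\epsilon$, a contradiction. \eop

\section{A simple algebra in which no commutative subalgebra has the extension
property}

Theorem 6 concerns subalgebras with one generator. We now construct an algebra in
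which even countably many commuting generators do not suffice. The inductive
system is modelled on that of Villadsen [Vi], with a bundle of $3\times3$
matrices as its first term. As in [Vi], Euler classes force certain sections to
have zeros. We need more precise information about the zero sets, however,
namely that their cohomology rings retract onto that of the first base space.

Let $S$ and $C$ be the unitaries on $\C^3$ given by $Se_j=e_{j+1}$ and
$Ce_j=e^{2\pi ij/3}e_j$, where $j\in\Fld_3$. For $v=(p,q)\in\Fld_3^2$ put
$w_v=S^pC^q$. The automorphisms $\operatorname{Ad}w_v$ of $M_3$ form a group
$V\cong\Fld_3^2$. The nine matrices $w_v$ are eigenvectors for the nine distinct
characters of $V$, and $w_v$ commutes with $w_{v'}$ exactly when $v$ and $v'$ are
linearly dependent. Each of the four lines $\ell$ through the origin of
$\Fld_3^2$ thus gives a maximal abelian subalgebra
\[
\D_\ell=\operatorname{span}\{w_v:v\in\ell\}\subset M_3,
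\]
and any two of these meet in the scalars. Conjugation by the Fourier matrix is an
automorphism $\sigma$ with $\sigma^4=1$, which normalises $V$ and acts on it by
$(p,q)\mapsto(-q,p)$. It interchanges the four algebras $\D_\ell$ in two pairs.
Let $G$ be the finite group generated by $V$ and $\sigma$. Let $Y$ be the join of
$290$ copies of $G$. This is a $288$-connected finite complex on which $G$ acts
freely.

Put $N_n=3\cdot4^{n-1}$. Starting with a one-point space $Q_1$, define
recursively
\[
X_n=(Y/V)\times Q_n,\qquad d_n=3(\dim X_n+N_{n+1}^4),\qquad
Q_{n+1}=Q_n\times\C P^{d_n}.
\]
Let $L_n$ be the tautological line bundle over $\C P^{d_n}$. We omit pullbacks
under coordinate projections from the notation. Define Hermitian bundles $W_n$ of
rank $N_n$ over $Q_n$ by
\[
W_1=\C^3,\qquad W_{n+1}=W_n\oplus B_n,\qquad B_n=\C^3\otimes\C^{N_n}\otimes L_n.
\]
Each $W_n$ is the tensor product of $\C^3$ with a vector bundle, and $G$ acts on
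$\End W_n$ through the tensor factor $M_3$. Let $\A_n$ be the $C^*$-algebra of
continuous $G$-equivariant sections of $\End W_n$ over $Y\times Q_n$. It is
$N_n$-homogeneous, with spectrum $(Y/G)\times Q_n$.

Put $\Omega=Y\times\prod_{n\ge1}\C P^{d_n}$, and choose a sequence $(z_n)$ in
$\Omega$ all of whose tails are dense. Identify the fibre $W_n(z_n)$ with
$\C^{N_n}$, and embed $\A_n$ unitally in $\A_{n+1}$ by
\[
a\longmapsto a\oplus(1\otimes a(z_n)\otimes1).
\]
For the rest of this section $\A$ denotes the inductive limit. For $z\in\Omega$
the inclusions $W_n(z)\subset W_{n+1}(z)$ intertwine the actions of $\A_n$. So
$\A$ has a representation $\pi_z$ on the completion of $\bigcup_nW_n(z)$. Let
$c_n(a)(z)$ be the compression of $\pi_z(a)$ to $W_n(z)$.

\stmt{Lemma 8} The algebra $\A$ is simple, separable and nuclear, satisfies the
UCT, and has a unique tracial state. Each $\pi_z$ is irreducible. For every
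$a\in\A$, $c_n(a)$ is a continuous $G$-equivariant section of $\End W_n$ over
$\Omega$.

\pf A sequential inductive limit of separable type I algebras is separable and
nuclear and satisfies the UCT. If $0\ne a\in\A_n$, then $a(z_m)\ne0$ for some
$m\ge n$. The image of $a$ in $\A_{m+1}$ then vanishes nowhere, and so is full.
Hence $\A$ is simple.

For $a\in\A_n$ and $m\ge n$, the normalised trace at $z$ of the image of $a$ in
$\A_m$ is $4^{n-m}\operatorname{tr}a(z)$ plus a constant. Any two tracial states
of $\A$ therefore differ at $a$ by at most $2\cdot4^{n-m}\|a\|$, and so are
equal. A tracial state exists by compactness.

The subspace $W_n(z)$ reduces $\pi_z(\A_n)$, which acts on it as the full matrix
algebra. An operator commuting with $\pi_z(\A)$ thus compresses to a scalar on
every $W_n(z)$, and is itself a scalar. The last assertion is clear for
$a\in\bigcup_m\A_m$, and passes to uniform limits. \eop

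The next lemma expresses invariance of a subspace under commuting matrices by
equations whose number does not depend on the number of matrices.

\stmt{Lemma 9} Let $h_1,\dots,h_k$ be commuting self-adjoint operators on a
finite-dimensional Hilbert space $W\oplus B$. Write $h_i=\delta_i+o_i+o_i^*$ with
$\delta_i\in\End W\oplus\End B$ and $o_i\in\Hom(B,W)$. If
$\sum_i(\delta_i+o_i)\otimes o_i=0$, then every $o_i$ is zero.

\pf Let $\theta$ be a linear functional on $\Hom(B,W)$ and put
$\lambda_i=\theta(o_i)$. Then $\sum\lambda_i(\delta_i+o_i)=0$, so that
$\sum\lambda_ih_i=\sum\lambda_io_i^*$. The left side is normal and the right side
has square zero. Hence both vanish. Taking adjoints and applying $\theta$ gives
$\sum|\lambda_i|^2=0$. \eop

We turn to the topological lemma. Spaces will be compact and metrisable, and will
carry an action of the cyclic group generated by $\sigma$, trivial on projective
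spaces and their tautological bundles. Maps, complex vector bundles and sections
will be equivariant. Write $\HH^q(Z)$ for the \v Cech group
$\check H^{2q}(Z;\Fld_3)$, and call its elements classes of degree $q$. Then
$\HH(Z)=\bigoplus_q\HH^q(Z)$ is a commutative ring. The total Steenrod power $P$
is a natural ring endomorphism of $\HH(Z)$. If $u$ has degree $q$, then $Pu$ is
the sum of $u$ and of terms with degrees in $(q,3q]$. If $t$ has degree one, then
$Pt=t+t^3$.

Let $s$ be a section of a bundle $\xi$ of rank $r$ over $Z$, and let $i:Z'\to Z$
be the inclusion of its zero set. We recall the Gysin map
$i_*:\HH^q(Z')\to\HH^{q+r}(Z)$. By continuity of \v Cech cohomology, a class $u$
on $Z'$ extends to a closed neighbourhood $N$ of $Z'$. Multiply the extension by
the pullback under $s$ of the Thom class, which lies in $\HH^r(N,\partial N)$.
Then apply
$\HH(N,\partial N)\cong\HH(Z,Z\setminus\operatorname{int}N)\to\HH(Z)$. Two
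extensions of $u$ agree on a smaller neighbourhood, so the result is independent
of the choices. In particular $i_*$ commutes with $\sigma^*$. If $e$ is the Euler
class of $\xi$, the construction gives
\begin{equation}\label{gysin}
i_*(1)=e,\qquad i_*(u\cdot i^*v)=i_*(u)\,v,\qquad i_*(u)\,i_*(u')=e\,i_*(uu').
\end{equation}
The third formula follows from the second, since $i^*i_*u'=u'\,i^*e$. The
operation $P$ multiplies the Thom class by the characteristic class
$\nu=\prod_j(1+x_j^2)$, where the $x_j$ are the Chern roots of $\xi$. Hence
\begin{equation}\label{wu}
P(i_*u)=\nu\,i_*(Pu),\qquad Pe=\nu e.
\end{equation}

Given a map $p:Z\to X$, a {\em retraction} for $p$ will mean a graded unital ring
homomorphism $\rho:\HH(Z)\to\HH(X)$ which commutes with $P$ and $\sigma^*$ and
satisfies $\rho p^*=\mathrm{id}$. The use of $P$ in the following proof is a
finite-dimensional form of an idea of Dwyer and Wilkerson [DW].

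\stmt{Lemma 10} Let $X$ be a connected finite complex and $L$ the tautological
bundle over $\C P^d$. Let $\xi=(\xi_1\otimes L^{-1})\oplus(\xi_2\otimes L^{-2})$
have rank $r$, where $\xi_1,\xi_2$ are bundles over $X$, and assume that
$d\ge3(\dim X+r)$. Suppose that $p:Z\to X\times\C P^d$ has a retraction, and let
$Z'$ be the zero set of a section of $p^*\xi$. Then the induced map $Z'\to X$ has
a retraction.

\pf Put $R=\HH(X)$, $D=\dim X$, and let $t$ be the first Chern class of $L$. Then
$\HH(X\times\C P^d)=R[t]/(t^{d+1})$, which agrees with $R[t]$ in degrees up to
$d$. All the cohomological identities used below involve degrees at most
$3(D+r)$, so we may read them in $R[t]$. On this ring $P$ acts with $Pt=t+t^3$.
Since $1$ and $2$ are units in $\Fld_3$, the Euler class of $\xi$ has the form
\[
e=\pm t^r+e_1t^{r-1}+\dots+e_r,
\]
where each $e_j\in R$ has positive degree and so is nilpotent. Thus $e$ is
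invertible in $R[t,t^{-1}]$. The polynomial $Pe$ has leading coefficient $\pm1$,
and so is not a zero divisor.

Let $\rho$ be the given retraction. For $u\in\HH(Z')$ with components of degree
at most $3D$, put
\[
\theta(u)=e^{-1}\rho(i_*u)\in R[t,t^{-1}].
\]
The map $\theta$ is additive, preserves degrees and commutes with $\sigma^*$. By
(\ref{gysin}) it sends the pullback of $v\in R$ to $v$, and
$\theta(uu')=\theta(u)\theta(u')$ when the degrees of $u$ and $u'$ add up to at
most $D$. By (\ref{wu}),
\begin{equation}\label{steen}
P(e\,\theta(u))=\nu e\,\theta(Pu)=(Pe)\,\theta(Pu)\qquad(\deg u\le D).
\end{equation}

We claim that $\theta(u)\in R[t]$ when $\deg u\le D$. Otherwise
$\theta(u)=t^{-j}g$ with $j>0$, where $g\in R[t]$ has non-zero constant term
$g_0$. Apply $P$ to the identity $t^j\cdot e\,\theta(u)=eg$, use (\ref{steen}),
and cancel $Pe$. This gives
\[
Pg=(t+t^3)^j\,\theta(Pu).
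\]
Pass to the quotient $R[t,t^{-1}]/(1+t^2)$, in which $R$ embeds and $t+t^3$
vanishes. We obtain $Pg_0=0$. But the component of lowest degree in $Pg_0$ is
$g_0$. This contradiction proves the claim.

We may now cancel $Pe$ in (\ref{steen}), and find that
$\theta(Pu)=P\theta(u)\in R[t]$ for $\deg u\le D$. Define $\rho'(u)$ to be the
constant term of $\theta(u)$ if $\deg u\le D$, and to be zero in higher degrees.
Taking the constant term is a ring homomorphism $R[t]\to R$ which commutes with
$P$ and $\sigma^*$, and $R$ vanishes in degrees above $D$. Hence $\rho'$ is a
retraction. \eop

\stmt{Theorem 11} There is a simple separable unital nuclear $C^*$-algebra,
satisfying the UCT and having a unique tracial state, in which no commutative
$C^*$-subalgebra has the extension property. In fact each commutative
$C^*$-subalgebra has a joint eigenspace of dimension at least three in some
irreducible representation of the algebra.

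\pf Let $\A$ be the algebra of Lemma 8, and let $\D\subset\A$ be commutative. We
show that there is $z\in\Omega$ such that every element of $\pi_z(\D)$ acts on
$W_1(z)$ as a scalar. This suffices. Indeed, orthogonal unit vectors of $W_1(z)$
then give the same character of $C^*(1,\D)$, although they give different states
of $\A_1$.

Suppose that there is no such $z$. For self-adjoint $h\in\D$, the operator
$\pi_z(h)$ acts on $W_1(z)$ as a scalar exactly when $c_1(h)(z)$ is scalar and
$c_1(h^2)(z)=c_1(h)(z)^2$. This is a closed condition on $z$. By compactness
there are self-adjoint $h_1,\dots,h_k\in\D$ such that
\begin{equation}\label{nonscalar}
\text{for no $z\in\Omega$ do all the $\pi_z(h_i)$ act as scalars on $W_1(z)$.}
\end{equation}
We work over $X_\infty=\Omega/V$. The $G$-equivariant bundles and sections over
$\Omega$ descend to $\sigma$-equivariant ones over $X_\infty$, and we keep their
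names.

{\em Step 1: equations which make $W_1$ invariant.} Put
$\mathcal E_n=\End W_n\oplus\End B_n$ and $\mathcal O_n=\Hom(B_n,W_n)$. The
bundle $\mathcal E_n$ comes from $X_n$, and $\mathcal O_n$ is the tensor product
of $L_n^{-1}$ with a bundle from $X_n$. Write
$c_{n+1}(h_i)=\delta_{n,i}+o_{n,i}+o_{n,i}^*$ as in Lemma 9. Define a section
$s_n$ of a bundle $\xi_n$ by
\[
\begin{array}{lll}
s_n=(o_{n,1},\dots,o_{n,k}),&\xi_n=\mathcal O_n^{\oplus k}&\text{if }n\ge k,
\\[3pt]
s_n=\sum_i(\delta_{n,i}+o_{n,i})\otimes o_{n,i},\quad&
\xi_n=(\mathcal E_n\oplus\mathcal O_n)\otimes\mathcal O_n\quad&
\text{if }1\le n<k.
\end{array}
\]
In both cases $\xi_n$ has the form required in Lemma 10, with $X=X_n$ and
$d=d_n$, and has rank at most $N_{n+1}^4$.

Suppose that every $s_n$ vanishes at $z$. The equations with $n\ge k$ show that
the matrix entries of $\pi_z(h_i)$ between $W_k(z)$ and $B_n(z)$ vanish for all
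$n\ge k$. So $W_k(z)$ is invariant under the $\pi_z(h_i)$. If $n<k$ and
$W_{n+1}(z)$ is invariant, then the matrices $c_{n+1}(h_i)(z)$ commute, and Lemma
9 shows that $W_n(z)$ is invariant. By downward induction $W_1(z)$ is invariant.

Let $Z_m\subset X_\infty$ be the set of common zeros of $s_1,\dots,s_{m-1}$. The
projection $X_\infty\to X_m$ has an equivariant continuous right inverse, and
hence a retraction. Impose the equations $s_n=0$ in the order $n=m-1,\dots,1$,
and apply Lemma 10 each time. We obtain a retraction
\[
\rho_m:\HH(Z_m)\to\HH(X_1)=\HH(Y/V).
\]

{\em Step 2: an equation which selects one of the $\D_\ell$.} Each character of
$V$ occurs nine times in $M_3\otimes M_3$. The sum of the non-trivial isotypic
subspaces is $G$-invariant and has dimension $72$. Let $\xi_0$ be the associated
bundle over $Y/V$, and let $s_0$ be the component in $\xi_0$ of
\[
K=\sum_ic_1(h_i)\otimes c_1(h_i).
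\]
Let $Z_m'$ be the zero set of $s_0$ in $Z_m$, and put $Z'=\bigcap_mZ_m'$.

Let $z\in\Omega$ lie over $Z'$. By Step 1 and (\ref{nonscalar}), the matrices
$c_1(h_i)(z)$ commute and are not all scalar. Regard $K(z)$ as a positive
operator on the real Euclidean space of self-adjoint matrices. Its range is the
real span of the $c_1(h_i)(z)$. Since $K(z)$ is $V$-invariant, so is this span.
The complex span of the $c_1(h_i)(z)$ is therefore spanned by a set of commuting
matrices $w_v$, not all with $v=0$. Hence there is exactly one line $\ell$ such
that all the $c_1(h_i)(z)$ belong to $\D_\ell$.

This partitions $Z'$ into four closed sets, which $\sigma$ interchanges in two
pairs. Take one set from each pair, and let $u\in\HH^0(Z')$ be the characteristic
function of their union. Then
\begin{equation}\label{split}
u+\sigma^*u=1,\qquad u\cdot\sigma^*u=0.
\end{equation}
Since $\HH^0(Z')$ is the direct limit of the rings $\HH^0(Z_m')$, there is, for
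some $m$, an element $u\in\HH^0(Z_m')$ satisfying (\ref{split}). (This includes
the case where $Z'$ is empty.)

{\em Step 3: the contradiction.} Let $i_*$ be the Gysin map of $Z_m'\subset Z_m$,
let $e_0$ be the Euler class of $\xi_0$, and put
$\alpha=\rho_m(i_*u)\in\HH^{72}(Y/V)$. By (\ref{gysin}) and (\ref{split}),
\begin{equation}\label{final}
\alpha+\sigma^*\alpha=e_0,\qquad\alpha\cdot\sigma^*\alpha=0.
\end{equation}
As $Y$ is $288$-connected, the $\sigma$-equivariant classifying map
$Y/V\to EG/V=BV$ induces isomorphisms in ordinary cohomology up to dimension
$288$. So (\ref{final}) may be read in $H^*(BV;\Fld_3)$. The quotient of this
ring by its ideal of nilpotent elements is a polynomial ring $\Fld_3[x,y]$, on
which $\sigma^*$ induces an automorphism. The second equation in (\ref{final})
shows that $\alpha$ has image zero there. The first then shows that $e_0$ has
image zero. But $e_0$ is the product of the ninth powers of the first Chern
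classes of the non-trivial characters of $V$, and these classes are the non-zero
linear forms in $x$ and $y$. This is a contradiction. \eop

The algebras $\A_n$ are homogeneous, but the proof depends on the fact that $V$
acts on $\C^3$ only projectively. We make no claim about inductive limits of
corners of the algebras $C(X,M_n)$.

\section{The extension property in some specific algebras}

It remains to identify algebras with thin kernels. For a normalised
$2$-quasitrace $\tau$ and $a\ge0$, put $d_\tau(a)=\lim_n\tau(a^{1/n})$. A
$C^*$-algebra is {\em pure} if its Cuntz semigroup is almost unperforated and
almost divisible [Wi]. Simple separable unital algebras which absorb the
Jiang--Su algebra $\mathcal Z$ tensorially are pure ([R\o2], [Wi]). We use the
following known facts about a simple separable unital pure algebra $\A$.
\begin{itemize}
\item[(P1)] Either $\A$ is purely infinite, or the compact set $QT(\A)$ of
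normalised $2$-quasitraces is non-empty and $\A$ has strict comparison. The
latter implies that $a\precsim b$ whenever $a,b\in\A_+$ and $d_\tau(a)<d_\tau(b)$
for all $\tau\in QT(\A)$ ([R\o2]; see also [Lin; \S2]).
\item[(P2)] In the second case the quotient of $\ell^\infty(\A)$ by the ideal
\[
\mathcal I=\Big\{(x_n):\lim_n\sup_{\tau\in QT(\A)}\tau(x_n^*x_n)=0\Big\}
\]
has real rank zero. Indeed, $\A$ has tracial approximate oscillation zero by a
theorem of Lin [Lin; Corollary 1.3], and this implies the assertion by a theorem
of Fu and Lin [FL; Theorem 6.4].
\end{itemize}

\stmt{Theorem 12} Let $\A$ be a simple separable unital $C^*$-algebra which
satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\A$ is pure; for instance, $\A$ is $\mathcal Z$-stable;
\item[(b)] $\A$ has a tracial state $\tau$ such that $a\precsim b$ whenever
$a,b\in\A_+$ and $d_\tau(a)<d_\tau(b)$;
\item[(c)] $\A$ has real rank zero.
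\end{itemize}
Then for generic $h\in\A_{sa}$ the algebra $C^*(1,h)$ is a maximal abelian
subalgebra with the extension property, and the conclusions of Corollary 7 hold.

\pf By Theorem 6 we need only show that $T(e)$ is dense for each $e\in\A_+$ of
norm one. In case (c) this is clear, since $T(0)\subset T(e)$. Fix
$h\in\A_{sa}$.

In case (b) we have $d_\tau(e)>0$ by simplicity. Suppose that $c$ is not an atom
of the spectral measure of $h$ with respect to $\tau$. Then
$d_\tau(g(h-c))<d_\tau(e)$ for every continuous $g\ge0$ supported close enough to
$0$. By Lemma 2, $h-c\in T(e)$ for all but countably many $c$.

In case (a), if $\A$ is purely infinite, then $x^*ex=1$ for some $x$, and
$T(e)=\A_{sa}$. Otherwise let $\epsilon>0$. By (P2) there is an invertible
self-adjoint $k\in\ell^\infty(\A)/\mathcal I$ at distance less than $\epsilon$
from the image of the constant sequence $h$. Lifting the difference, we may
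represent $k$ by a sequence of self-adjoint $h_n$ with $\|h_n-h\|<\epsilon$.
Choose continuous functions $0\le f,g\le1$ with $g(0)=1$ and $fg=g$, where $f$
vanishes on the spectrum of $k$. Then $(f(h_n))\in\mathcal I$, and so
\[
\sup_\tau d_\tau(g(h_n))\le\sup_\tau\tau(f(h_n)^2)\longrightarrow0.
\]
On the other hand $\inf_\tau d_\tau(e)\ge\inf_\tau\tau(e)>0$, by simplicity and
the compactness of $QT(\A)$. Hence (P1) gives $g(h_n)\precsim e$ for large $n$,
and $h_n\in T(e)$ by Lemma 2. \eop

Condition (b) holds for the reduced $C^*$-algebras of non-elementary torsion-free
hyperbolic groups [AGKP], which are not nuclear. Condition (a) holds for
$\mathcal B\otimes\mathcal Z$ whenever $\mathcal B$ is simple, separable and
unital. In particular the obstruction of \S3 disappears on tensoring with
$\mathcal Z$. When there are no projections, the subalgebra obtained is always an
interval algebra.

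\stmt{Corollary 13} Let $\A\ne\C$ be as in Theorem 12, with no projections other
than $0$ and $1$; for instance, let $\A=\mathcal Z$. Then $\A$ contains a maximal
abelian copy of $C[0,1]$ with the extension property. There is a projection of
$\A$ onto it whose adjoint preserves extreme points of the dual ball.

\pf Take $h$ as in Theorem 12. Its spectrum is connected, since $\A$ has no
non-trivial projections. It is not a single point, since $C^*(1,h)$ is maximal
abelian. \eop

\end{document}
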